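\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thrm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Random walks in random conductances:\\ spread of infection from a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Poisson point process of particles move as independent random walks on \(\mathbb{Z}^d\), \(d\geq2\), with uniformly elliptic conductances. Gracar and Stauffer proved that an infection carried by these particles spreads with positive speed, and that it still does so with positive probability if infected particles recover at a small rate. Their proof goes through a local mixing theorem and a multi-scale construction of a Lipschitz surface. We give a short proof that needs neither. We fix an array of space-time cells that advances at constant speed, and assign each particle to the first cell it visits. The cells then own independent families of particles, and one contour argument gives both results. The only estimates we import are the Gaussian bounds for a single random walk.
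\end{abstract}

\section{Introduction}\label{sect:intro}

Let \(d\geq 2\), and give each nearest-neighbor edge \(x\sim y\) of \(\mathbb{Z}^d\) a \emph{conductance} \(\mu_{x,y}=\mu_{y,x}\). We assume uniform ellipticity: for some constant \(C_M\geq1\),
\begin{equation}\label{eq:elliptic}
	C_M^{-1}\leq\mu_{x,y}\leq C_M\quad\textrm{for all }x\sim y.
\end{equation}
Write \(\mu_x=\sum_{y\sim x}\mu_{x,y}\) and fix \(\lambda_0>0\). At time \(0\), the sites \(x\in\mathbb{Z}^d\) hold independent Poisson numbers of healthy particles, with means \(\lambda_0\mu_x\), and one infected particle is added at the origin.\footnote{One could instead condition the origin to be occupied and infect a particle there. The resulting law has a bounded density with respect to ours, so the theorems hold for it too.} All particles move independently in continuous time, jumping from \(x\) to \(y\sim x\) at rate \(\mu_{x,y}/\mu_x\). A healthy particle becomes infected when it is at the same site as an infected one. Let \(I_t\) be the position at time \(t\) of an infected particle of largest \(\ell^1\) norm.

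We give a new proof of the following theorem of Gracar and Stauffer \cite[Theorem~1.1]{GS}. They take the conductances to be i.i.d. Here the conductances are arbitrary and fixed, and all bounds are uniform over \eqref{eq:elliptic}, so the i.i.d.\ case follows by averaging.

\begin{thrm}\label{thrm:spread}
	Assume \eqref{eq:elliptic}. For every \(\lambda_0>0\),
	\[
		\liminf_{t\rightarrow\infty}\frac{\|I_t\|_1}{t}>0\quad\textrm{almost surely}.
	\]
\end{thrm}

The same argument handles recovery. Suppose that each infected particle becomes healthy again at rate \(\gamma\geq0\), after which it can be reinfected. The next result is \cite[Theorem~1.2]{GS}, with a probability close to \(1\) in place of a positive one.

\begin{thrm}\label{thrm:recov}
	Assume \eqref{eq:elliptic}. For every \(\lambda_0>0\) and \(\epsilon\in(0,1)\) there exist \(\gamma_0,c>0\), depending only on \(d\), \(C_M\), \(\lambda_0\) and \(\epsilon\), such that for all \(\gamma\in[0,\gamma_0]\),
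	\[
		\mathbb{P}\bigl[\textrm{the infection never dies out, and }\|I_t\|_1\geq\lfloor ct\rfloor\textrm{ for all }t\geq0\bigr]\geq1-\epsilon.
	\]
\end{thrm}

The integer part is absent from the first version of \cite{GS}. Some such correction is necessary, because \(I_t=0\) until an infected particle first jumps. With it, the theorem gives \(\|I_t\|_1\geq ct/2\) for all \(t\geq1/c\).

For constant conductances, linear spread and survival under slow recovery were first proved by Kesten and Sidoravicius \cite{KS05,KS06}, by multi-scale analysis. The proof in \cite{GS} derives a local mixing theorem from the parabolic Harnack inequality and soft local times, and feeds it into the multi-scale Lipschitz surface construction of \cite{GSlip}. Dauvergne and Sly \cite{DS} found another route, which also allows healthy and infected particles to jump at different rates. They reveal the particles along a random growing region and, for \(d\geq2\), compare this region with a competing growth process, which they analyze on multiple scales. See \cite{DGG,G26,SA} for later work on fractal graphs and on Brownian particles.

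The obstacle in all these proofs is that a particle returns to the same region many times. As a result, the states of a region at distant times are strongly dependent. However, a lower bound on the speed only requires us to follow the infection along paths that move at linear speed, and such paths outrun a random walk. We therefore fix, in advance, an array of cells whose \(n\)-th level sits at time \(nT\) and has first coordinate \(5Rn\), where \(R\) is a large multiple of \(\sqrt T\). Each trajectory is assigned to the first cell it visits. Different cells receive disjoint sets of trajectories, so their particles are exactly independent. By reversibility, most particles found in a cell are assigned to it. An infected particle in a cell is then very likely to meet particles of that cell which go on to the two cells ahead of it, and the problem becomes oriented percolation with parameter close to \(1\). The local mixing theorem of \cite{GS} plays no role, and we do not reprove it.

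Several ingredients come from earlier work. The closest is \cite{DS}, which assigns particles to the block that first discovers them, and uses that a linearly growing region keeps discovering new ones. The passage from probability \(1-\epsilon\) to probability \(1\) by enlarging the blocks also appears there. Sidoravicius and Stauffer \cite{SS} used a tilted plane in space-time to reduce a detection problem for Poisson random walks to oriented percolation. A comparison of the infection with dependent oriented percolation is part of \cite{KS06}. Counting collisions at well separated times follows the local step of \cite[Section~5]{GS}, and the contour argument is classical \cite{Durrett}. Our contribution is to make the assignment on a deterministic moving array. This removes the random exploration, the couplings and all scales but one.

Section~\ref{sect:heat} collects the random walk estimates. In Section~\ref{sect:decoupling} we define the cells and assign the particles to them. Theorems \ref{thrm:spread} and \ref{thrm:recov} are proved in Section~\ref{sect:spread}. Section~\ref{sect:extensions}, which is not needed for either theorem, shows that the lower bound in Theorem~\ref{thrm:spread} can be taken deterministic.

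\section{Heat kernel bounds and exit times}\label{sect:heat}

We write \(|x|=\|x\|_1\) and \(B(x,r)=\{y\in\mathbb{Z}^d:|y-x|\leq r\}\). Under \(\mathbb{P}_x\), the process \((Y_t)_{t\geq0}\) is a single random walk started at \(x\). The constants \(c_1,c_2,\dots\) and \(C\) are positive and depend only on \(d\) and \(C_M\).

The first bound below is due to Delmotte \cite{Delmotte} and the second to Davies \cite{Davies}. See also \cite[Theorem~A and Lemma~1.1]{Barlow}, where they are recalled in this form for unit weights.

\begin{prop}\label{prop:heat}
	Assume \eqref{eq:elliptic}, and let \(t\geq1\) and \(x,y\in\mathbb{Z}^d\). If \(|x-y|\leq t\), then
	\begin{equation}\label{eq:gauss}
		c_1t^{-d/2}e^{-c_2|x-y|^2/t}\leq\mathbb{P}_x[Y_t=y]\leq c_3t^{-d/2}e^{-c_4|x-y|^2/t}.
	\end{equation}
	If \(|x-y|>t\), then \(\mathbb{P}_x[Y_t=y]\leq c_3e^{-c_4|x-y|}\).
\end{prop}

In particular,
\begin{equation}\label{eq:sup}
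	\mathbb{P}_x[Y_t=y]\leq c_5t^{-d/2}\quad\textrm{for all }t\geq1\textrm{ and }x,y\in\mathbb{Z}^d.
\end{equation}
We also need the usual exit time bound, and include its derivation.

\begin{lemma}\label{lem:exit}
	For all \(x\in\mathbb{Z}^d\), \(t\geq1\) and \(0<r\leq t\),
	\[
		\mathbb{P}_x\Bigl[\sup_{s\leq t}|Y_s-x|>r\Bigr]\leq c_6e^{-c_7r^2/t}.
	\]
\end{lemma}

\begin{proof}
	Let \(s\in[t,2t]\) and \(z\in\mathbb{Z}^d\). Summing the upper bounds of Proposition~\ref{prop:heat} and using \(s\geq r^2/t\), we get
	\[
		\mathbb{P}_z\bigl[|Y_s-z|>r/2\bigr]\leq e^{-c_4r^2/(16t)}\sum_{y}c_3s^{-d/2}e^{-c_4|y-z|^2/(2s)}+Ce^{-c_4s/2}\leq Ce^{-c_4r^2/(16t)}.
	\]
	If the walk first leaves \(B(x,r)\) at a time \(\tau\leq t\), then \(|Y_{2t}-x|>r/2\) or \(|Y_{2t}-Y_\tau|>r/2\). The bound above applies to the first event directly, and to the second by the strong Markov property at \(\tau\).
\end{proof}

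\section{Decoupling via first visits}\label{sect:decoupling}

We identify a particle with its \emph{trajectory} \(w\). This consists of its path \((w(t))_{t\geq0}\) and an independent Poisson process of rate \(\gamma\) on \([0,\infty)\), whose points are the \emph{recovery marks} of the particle. The only property of the infection we use is that a particle which shares a site with an infected particle at time \(t\), and has no mark in \([t,t']\), is infected throughout \([t,t']\).

Let \(w_0\) be the trajectory of the added particle. The other trajectories form a Poisson point process \(\Pi\), independent of \(w_0\), with intensity measure
\[
	m=\lambda_0\sum_{x\in\mathbb{Z}^d}\mu_x\mathbb{P}_x,
\]
where \(\mathbb{P}_x\) now includes the marks. The walk is reversible with respect to \((\mu_x)\), so for every \(x\) and \(t\) we have \(m(w(t)=x)=\lambda_0\mu_x\). We denote by \(m_{x,t}\) the probability measure \(m(\,\cdot\mid w(t)=x)\). By reversibility and the Markov property, under \(m_{x,t}\) the past \((w(t-s))_{0\leq s\leq t}\), the future \((w(t+s))_{s\geq0}\) and the marks are independent, and the past and the future are both random walks started at \(x\).

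Fix \(\epsilon\in(0,1)\), and choose an integer \(K\geq1\) such that \(c_6\sum_{k\geq1}e^{-c_7K^2k/4}\leq\epsilon/4\). For an integer \(\ell\geq24K\), to be taken large later, set
\[
	T=\ell^2\quad\textrm{and}\quad R=K\ell.
\]
Applying Lemma~\ref{lem:exit} with \(t=kT\) and \(r=kR/2\) gives
\begin{equation}\label{eq:cone}
	\sum_{k\geq1}\mathbb{P}_x\Bigl[\sup_{s\leq kT}|Y_s-x|>kR/2\Bigr]\leq\frac{\epsilon}{4}\quad\textrm{for all }x\in\mathbb{Z}^d.
\end{equation}

A \emph{cell} is a pair \(v=(a,b)\) of non-negative integers. Its \emph{level} is \(a+b\), its \emph{children} are \((a+1,b)\) and \((a,b+1)\), and its \emph{center} is
\[
	z_v=5R\bigl((a+b)e_1+(a-b)e_2\bigr)\in\mathbb{Z}^d,
\]
where \(e_1,e_2\) are the first two coordinate vectors.

\begin{mydef}\label{def:visit}
	A trajectory \(w\) \emph{visits} a cell \(v\) of level \(n\) if \(w(nT)\in B(z_v,2R)\). We let \(W_v\) be the set of trajectories that visit \(v\) and visit no cell of lower level.
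\end{mydef}

Distinct cells of the same level have centers at least \(10R\) apart, so no trajectory visits both. Hence the sets \(W_v\) are deterministic and pairwise disjoint, and
\begin{equation}\label{eq:indep}
	\textrm{the point processes }\Pi_v:=\Pi\cap W_v\textrm{ are independent.}
\end{equation}
Each \(\Pi_v\) is almost surely finite. The next lemma says that little is lost by restricting attention to \(\Pi_v\) near the cell \(v\).

\begin{lemma}\label{lem:fresh}
	Let \(v\) be a cell of level \(n\), let \(x\in B(z_v,R)\) and let \(t\in[nT,(n+1)T]\). Then \(m_{x,t}(W_v)\geq3/4\).
\end{lemma}

\begin{proof}
	Since \(0\leq t-(n-i)T\leq(i+1)T\), the bound \eqref{eq:cone} applied to the past of \(w\) shows that, with \(m_{x,t}\)-probability at least \(3/4\),
	\[
		|w((n-i)T)-x|\leq(i+1)R/2\quad\textrm{for all }i=0,1,\dots,n.
	\]
	Assume this holds. The case \(i=0\) shows that \(w\) visits \(v\). If \(u\) is a cell of level \(n-i\) with \(i\geq1\), then \(|z_u-z_v|\geq5Ri\), so the distance from \(x\) to \(B(z_u,2R)\) is at least \(5Ri-3R\geq(i+1)R\). Thus \(w\) does not visit \(u\).
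\end{proof}

\section{Spread of the infection}\label{sect:spread}

We first describe the particles that take the infection from a cell to one of its children, and show that there are many of them.

\begin{mydef}\label{def:relay}
	Let \(v\) be a cell of level \(n\), let \(u\) be a child of \(v\), and let \(\rho\) be a path that stays in \(B(z_v,R)\) during \([nT,(n+1)T]\). A trajectory \(w\) is a \emph{relay} from \((v,\rho)\) to \(u\) if
	\begin{itemize}
		\item[(i)] \(w\in W_v\);
		\item[(ii)] \(w(t)=\rho(t)\) for some \(t\in[nT,(n+1)T]\);
		\item[(iii)] \(w\) stays in \(B(z_u,R)\) during \([(n+1)T,(n+2)T]\);
		\item[(iv)] \(w\) has no recovery mark in \([nT,(n+2)T]\).
	\end{itemize}
\end{mydef}

\begin{lemma}\label{lem:relay}
	There exists \(p>0\), depending only on \(d\), \(C_M\) and \(K\), such that the following holds. If \(\gamma\leq1/(4T)\), then for all \(v,u,\rho\) as above, the set of relays from \((v,\rho)\) to \(u\) has \(m\)-measure at least \(\lambda_0(p\lfloor\sqrt{\ell}\rfloor-c_8)\).
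\end{lemma}

\begin{proof}
	Let \(N=\lfloor\sqrt\ell\rfloor\), and for \(1\leq i\leq N\) let \(t_i=nT+i\ell\), so that \(t_i\leq nT+T/2\). Let \(A_i\) be the set of trajectories that satisfy (i), (iii), (iv) and \(w(t_i)=\rho(t_i)\). Every element of \(A_i\) is a relay.

	Write \(x=\rho(t_i)\). Conditions (i), (iii) and (iv) concern respectively the past at time \(t_i\), the future and the marks, so they are independent under \(m_{x,t_i}\). Condition (i) has probability at least \(1/2\) by Lemma~\ref{lem:fresh}, and (iv) has probability \(e^{-2\gamma T}\geq1/2\).

	For (iii), let \(s=(n+1)T-t_i\in[T/2,T]\). The ball \(B(z_u,R/2)\) has at least \((\ell/(2d))^d\) sites. Since \(|z_u-z_v|=10R\), each of them is within distance \(12R\leq T/2\) of \(x\). The lower bound in \eqref{eq:gauss} therefore gives
	\[
		\mathbb{P}_x\bigl[Y_s\in B(z_u,R/2)\bigr]\geq p_0:=c_1(2d)^{-d}e^{-288c_2K^2}.
	\]
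	By \eqref{eq:cone}, the walk then stays within distance \(R/2\) of \(Y_s\) for a further time \(T\) with probability at least \(1/2\). So (iii) has probability at least \(p_0/2\), and
	\[
		m(A_i)\geq\lambda_0\mu_x\,p_0/8\geq\lambda_0p,\quad\textrm{where }p:=p_0/(8C_M).
	\]

	For \(i<j\) we have \(t_j-t_i\geq\ell\), so \eqref{eq:sup} and \(d\geq2\) give
	\[
		m(A_i\cap A_j)\leq\lambda_0\mu_x\,\mathbb{P}_x\bigl[Y_{t_j-t_i}=\rho(t_j)\bigr]\leq\lambda_0c_8/\ell,
	\]
	with \(c_8=2dC_Mc_5\). As \(N^2\leq\ell\), we conclude that
	\[
		m\Bigl(\bigcup_iA_i\Bigr)\geq\sum_im(A_i)-\sum_{i<j}m(A_i\cap A_j)\geq\lambda_0(pN-c_8).\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:recov}]
	Set \(\delta=2\exp\{-\lambda_0(p\lfloor\sqrt\ell\rfloor-c_8)\}\). Since \(p\) does not depend on \(\ell\), we can fix \(\ell\geq24K\) so large that
	\begin{equation}\label{eq:delta}
		\sum_{k\geq4}3^k\delta^{k/4}\leq\epsilon/2.
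	\end{equation}
	Let \(\gamma_0=\epsilon/(4T)\) and \(\gamma\in[0,\gamma_0]\).

	We define \emph{active} cells, each with a particle called its \emph{carrier}, level by level. The cell \((0,0)\) is active, with carrier \(w_0\), if during \([0,T]\) the particle \(w_0\) stays in \(B(0,R)\) and has no mark. By \eqref{eq:cone}, this fails with probability at most \(\epsilon/4+\gamma T\leq\epsilon/2\). Any other cell \(u\) is active if it is a child of an active cell \(v\), with carrier \(\rho\) say, such that \(\Pi_v\) contains a relay from \((v,\rho)\) to \(u\). Among the finitely many such relays, the one whose first jump comes earliest is the carrier of \(u\). By induction and (ii)--(iv),
	\begin{equation}\label{eq:carrier}
		\begin{gathered}
		\textrm{the carrier of an active cell \(v\) of level \(n\) is infected}\\
		\textrm{and inside \(B(z_v,R)\) throughout \([nT,(n+1)T]\).}
		\end{gathered}
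	\end{equation}

	Call \(v\) \emph{blocked} if it is active, with carrier \(\rho\), and for at least one child \(u\) there is no relay from \((v,\rho)\) to \(u\) in \(\Pi_v\). List the cells in order of level, and reveal \(w_0\) and then the processes \(\Pi_v\) one at a time. Just before \(\Pi_v\) is revealed, we know whether \(v\) is active and, if so, the whole trajectory of its carrier. Just after, we know whether \(v\) is blocked. By \eqref{eq:indep} and Lemma~\ref{lem:relay}, the conditional probability that \(v\) is blocked, given everything revealed before \(\Pi_v\), is at most \(\delta\). Hence, for every finite set \(S\) of cells,
	\begin{equation}\label{eq:blocked}
		\mathbb{P}[\textrm{all cells of }S\textrm{ are blocked}]\leq\delta^{|S|}.
	\end{equation}

	Suppose that \((0,0)\) is active and that there are only finitely many active cells. They form a connected subset of \(\mathbb{Z}^2\). Draw the unit square centered at each of them. The outer boundary of the union of these squares is a circuit of the dual lattice, of some length \(k\geq4\), and it contains the left side of the square of \((0,0)\). There are at most \(3^k\) circuits of length \(k\) containing that side.

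	Traverse the circuit counterclockwise. Exactly \(k/2\) of its steps go up or left. Each such step runs along the right or top side of an active cell, and separates that cell from an inactive child, so the cell is blocked. A cell accounts for at most two of these steps. The circuit thus determines a set of at least \(k/4\) cells, all of which are blocked. By \eqref{eq:blocked}, \eqref{eq:delta} and a union bound over circuits, this happens with probability at most \(\epsilon/2\).

	With probability at least \(1-\epsilon\) there are therefore infinitely many active cells, and then every level contains one. By \eqref{eq:carrier}, at each time \(t\in[nT,(n+1)T)\) there is an infected particle whose first coordinate is at least \((5n-1)R\). For \(n\geq1\) this is at least \(n=\lfloor t/T\rfloor\), and for \(n=0\) the bound \(\|I_t\|_1\geq0\) is trivial. The theorem follows with \(c=1/T\).
\end{proof}

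\begin{proof}[Proof of Theorem~\ref{thrm:spread}]
	Theorem~\ref{thrm:recov} with \(\gamma=0\) shows that \(\liminf_{t\to\infty}\|I_t\|_1/t>0\) with probability at least \(1-\epsilon\), for every \(\epsilon\in(0,1)\).
\end{proof}

\section{Extensions}\label{sect:extensions}

The speed obtained above depends on \(\epsilon\). Without recovery, this dependence can be removed by starting the construction at a late time.

\begin{prop}\label{prop:det}
	Assume \eqref{eq:elliptic} and let \(\gamma=0\). There exists \(c>0\), depending only on \(d\), \(C_M\) and \(\lambda_0\), such that \(\liminf_{t\to\infty}\|I_t\|_1/t\geq c\) almost surely.
\end{prop}

\begin{proof}
	Take the values of \(K\) and \(\ell\) chosen above for \(\epsilon=1/2\), and let \(H\) be the event that \(\liminf_{t\to\infty}\|I_t\|_1/t\geq1/T\). For an integer \(r\geq1\), let \(\mathcal{F}_r\) be the \(\sigma\)-field generated by \(w_0\) up to time \(r\) and by the trajectories of \(\Pi\) that start in \(B(0,r)\). By \eqref{eq:sup}, there is a deterministic \(s\geq r\) such that \(\mathbb{P}_x[Y_t\in B(0,r)]\leq1/4\) for all \(x\) and all \(t\geq s\).

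	Condition on \(\mathcal{F}_r\) and on \(w_0\) up to time \(s\). Repeat the construction with all times shifted by \(s\) and all centers shifted by \(w_0(s)\), and remove from each \(W_v\) the trajectories that start in \(B(0,r)\). The remaining trajectories are independent of the conditioning. The removal is one more condition on the past, and lowers the bound of Lemma~\ref{lem:fresh} from \(3/4\) to \(1/2\), which is all that Lemma~\ref{lem:relay} uses. Since \(w_0\) is infected at time \(s\), the proof of Theorem~\ref{thrm:recov} gives \(\mathbb{P}[H\mid\mathcal{F}_r]\geq1/2\).

	The \(\sigma\)-fields \(\mathcal{F}_r\) increase and together generate \((w_0,\Pi)\). By L\'evy's zero-one law, \(\mathbb{P}[H\mid\mathcal{F}_r]\) converges almost surely to the indicator of \(H\). Hence \(\mathbb{P}[H]=1\).
\end{proof}

\begin{remark}
	The proofs bound from below the largest first coordinate of an infected particle. Condition \eqref{eq:elliptic} is invariant under permutations and reflections of the axes, so the same bounds hold in each of the \(2d\) coordinate directions.
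\end{remark}

\begin{thebibliography}{10}

\bibitem{Barlow}
Martin~T. Barlow.
\newblock Random walks on supercritical percolation clusters.
\newblock {\em Annals of Probability}, 32(4):3024--3084, 2004.

\bibitem{DS}
Duncan Dauvergne and Allan Sly.
\newblock Spread of infections in a heterogeneous moving population.
\newblock {\em arXiv}, 2105.11947, 2021.

\bibitem{Davies}
E.~Brian Davies.
\newblock Large deviations for heat kernels on graphs.
\newblock {\em Journal of the London Mathematical Society}, 47(1):65--72, 1993.

\bibitem{Delmotte}
Thierry Delmotte.
\newblock Parabolic Harnack inequality and estimates of Markov chains on graphs.
\newblock {\em Revista Matem\'atica Iberoamericana}, 15(1):181--232, 1999.

\bibitem{DGG}
Alexander Drewitz, Gioele Gallo, and Peter Gracar.
\newblock Lipschitz cutset for fractal graphs and applications to the spread of infections.
\newblock {\em arXiv}, 2311.03045, 2023.

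\bibitem{Durrett}
Richard Durrett.
\newblock Oriented percolation in two dimensions.
\newblock {\em Annals of Probability}, 12(4):999--1040, 1984.

\bibitem{G26}
Peter Gracar.
\newblock Motion helps the contact process: survival below the percolation threshold on Poisson Brownian motions.
\newblock {\em arXiv}, 2608.24830, 2026.

\bibitem{GSlip}
Peter Gracar and Alexandre Stauffer.
\newblock Multi-scale Lipschitz percolation of increasing events for Poisson random walks.
\newblock {\em Annals of Applied Probability}, 29(1):376--433, 2019.

\bibitem{GS}
Peter Gracar and Alexandre Stauffer.
\newblock Random walks in random conductances: decoupling and spread of infection.
\newblock {\em Stochastic Processes and their Applications}, 129(9):3547--3569, 2019.
\newblock Numbering refers to the 2017 preprint, arXiv:1701.08021.

\bibitem{KS05}
Harry Kesten and Vladas Sidoravicius.
\newblock The spread of a rumor or infection in a moving population.
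\newblock {\em Annals of Probability}, 33(6):2402--2462, 2005.

\bibitem{KS06}
Harry Kesten and Vladas Sidoravicius.
\newblock A phase transition in a model for the spread of an infection.
\newblock {\em Illinois Journal of Mathematics}, 50:547--634, 2006.

\bibitem{SA}
Amir Sepehri and Mehdi Afshar.
\newblock Survival, propagation, and herd immunity in Brownian SIR epidemics.
\newblock {\em arXiv}, 2612.10581, 2026.

\bibitem{SS}
Vladas Sidoravicius and Alexandre Stauffer.
\newblock Phase transition for finite-speed detection among moving particles.
\newblock {\em Stochastic Processes and their Applications}, 125(1):362--370, 2015.

\end{thebibliography}
\end{document}
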